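\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\EA}{{E_A}}
\newcommand{\EAd}{{E_A^*}}
\newcommand{\energy}{\mathcal{E}}
\newcommand{\paths}{\mathcal{C}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\title[A short existence proof for the stochastic NLS]{A short existence proof for the stochastic nonlinear Schr\"odinger equation in unbounded domains and manifolds}
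\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hornung's theorem on global martingale solutions of the subcritical nonlinear Schr\"odinger equation with linear Stratonovich noise, both in its abstract form and on domains and manifolds. We truncate the Hamiltonian vector field and leave the noise unchanged. The energy estimate then needs no spectral multipliers, and the noise cancels in the inner product of any two approximations. A deterministic argument turns this cancellation into tightness in $C([0,T],L^2)$, and Prokhorov's theorem produces the solution. The assumptions of Gaussian heat kernel bounds, volume doubling and nonnegative Ricci curvature become unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\df u=-\im\big(Au+F(u)\big)\,\df t-\im\sum_{m=1}^\infty e_mu\circ\df\beta_m,\qquad u(0)=u_0,
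\end{equation}
driven by independent real Brownian motions $\beta_m$. The operator $A$ is selfadjoint and nonnegative in $H=L^2(M)$, the $e_m$ are real functions, and $u_0$ lies in the energy space $\EA=\mathcal D(A^{1/2})$. Our aim is a simple proof of the following result of Hornung \cite[Theorem 1.1]{Hornung}.

\begin{Theorem}\label{mainIntro}
Let $M$ have dimension $d$, and consider one of the following situations.
\begin{enumerate}[a)]
\item $M\subset\R^d$ is a Lipschitz domain, $A$ is the Neumann Laplacian $-\Delta_N$, and $\EA=H^1(M)$.
\item $M\subset\R^d$ is any domain, $A$ is the Dirichlet Laplacian $-\Delta_D$, and $\EA=H^1_0(M)$.
\item $M=\R^d$, $A=-\Delta$, and $\EA=H^1(\R^d)$.
\item $(M,g)$ is a complete Riemannian manifold of bounded geometry with positive injectivity radius, $A=-\Delta_g$, and $\EA=H^1(M)$.
\end{enumerate}
Let the nonlinearity be
\begin{enumerate}[i)]
\item $F(x)=|x|^{\alpha-1}x$ with $1<\alpha<1+\frac4{(d-2)_+}$, or
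\item $F(x)=-|x|^{\alpha-1}x$ with $1<\alpha<1+\frac4d$.
\end{enumerate}
Suppose that $\sum_m\norm{e_m}_E^2<\infty$, where $E=H^{1,d}(M)\cap L^\infty(M)$ if $d\ge3$, $E=H^{1,q}(M)$ for some $q>2$ if $d=2$, and $E=H^1(M)$ if $d=1$. Then for all $T>0$ and $u_0\in\EA$, equation \eqref{NLS} has a martingale solution $u$ on $[0,T]$. Almost surely, $u\in C_w([0,T],\EA)$ and $\norm{u(t)}_H=\norm{u_0}_H$ for all $t\in[0,T]$. Moreover, $u\in L^r(\Omega',L^\infty(0,T;\EA))$ for every $r<\infty$, where $\Omega'$ is the underlying probability space.
\end{Theorem}

In \cite{Hornung}, case d) also requires nonnegative Ricci curvature, and the result is derived from an abstract one, \cite[Theorem 5.13]{Hornung}. We prove the abstract theorem as well, under fewer hypotheses; see Theorem~\ref{mainAbstract}.

The proof in \cite{Hornung} extends the Galerkin method of Brze\'zniak, Hornung and Weis \cite{BHW}, which was also used in \cite{BFZ}. The approximations live in spectral subspaces of $H$, so the noise has to be truncated. To control the potential energy, the truncations must be uniformly bounded in $L^{\alpha+1}$, and this is obtained from a spectral multiplier theorem under Gaussian bounds. The limit is taken in a nonmetrizable space by Jakubowski's theorem. A Wiener process is then recovered by martingale representation. Finally, the nonlinear term is identified by a regularized It\^o formula for the limit equation.

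We need none of these steps. Our approximation is
\begin{equation}\label{schemeIntro}
\df u_n=-\im\,\chi_n(u_n)P_n\big(Au_n+F(u_n)\big)\,\df t-\im\sum_{m=1}^\infty e_mu_n\circ\df\beta_m,\qquad u_n(0)=u_0,
\end{equation}
where $P_n$ is a spectral projection of $A$ and the scalar $\chi_n$ cuts off at $\norm{u_n}_\EA\approx\log n$. This is an equation with Lipschitz coefficients in the whole of $\EA$, and it has two useful features. First, the drift is a skew operator applied to the gradient of the \emph{original} energy. It therefore drops out of the energy balance, and no $L^{\alpha+1}$-bound for $P_n$ is required. The mass is not exactly conserved, but by subcriticality its error is a negative power of $n$ times a power of $\log n$. Second, all $u_n$ are driven by the \emph{same} noise, which cancels in $\dual{u_n}{u_k}$. Letting $n\to\infty$ and then $k\to\infty$ for fixed $\omega$, we see that weak limits lose no mass. This gives tightness in $C([0,T],H)$ before any change of probability space, and the nonlinear term passes to the limit by continuity.

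Several ingredients come from earlier work. The abstract framework is Hornung's. The It\^o--Gronwall estimate of the energy follows \cite{BHW,Hornung}, and norm cut-offs are standard, see \cite{dBD}. That skew-gradient vector fields conserve the energy is a basic principle of geometric integration \cite{MQR}. The cancellation of the noise between two solutions is the starting point of the uniqueness proofs in \cite{BHW,BHWunique}. Localizing the identity $\dual{F(x)}{\im x}=0$ and using the mass to improve weak to strong convergence is the deterministic argument of \cite[Chapter 3]{Cazenave}; in \cite{Hornung} it is applied after the stochastic limit. Passing to the limit in It\^o integrals through Riemann sums goes back to Skorokhod, see \cite{GK}. A relation between almost sure convergence and tightness akin to Corollary~\ref{tight} appears in \cite{KZ}. To our knowledge, the scheme \eqref{schemeIntro} and the pathwise proof of its tightness are new.

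On $\R^d$, Strichartz estimates give uniqueness in addition to existence \cite{dBD,BRZ}, and Sauerbrey and van Winden \cite{SW} recently obtained well-posedness in the whole range of case c). Such estimates are not available in the generality of a) and b). We make no claim about uniqueness.

Section~\ref{setting} contains the assumptions. The uniform estimates, the tightness and the passage to the limit occupy Sections~\ref{estimates}, \ref{compactness} and \ref{limit}. Theorem~\ref{mainIntro} is deduced in Section~\ref{examples}.

\subsection*{Notational remarks and standard tools}
We fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,\mathbb F,\Prob)$ with the usual conditions which carries independent $\mathbb F$-Brownian motions $\beta=(\beta_m)_{m\in\N}$. All function spaces are complex, but we regard them as real spaces with the pairing $\dual xy=\operatorname{Re}\int_Mx\bar y$ and its extensions. Constants in $\lesssim$ never depend on the approximation index. The statement $u\in L^r(\Omega',L^\infty(0,T;\EA))$ is proved in the form $\E'\sup_t\norm{u(t)}_\EA^r<\infty$. Besides the Burkholder--Davis--Gundy (BDG) inequality, we use the following facts, in which $G$ is a separable Hilbert space.
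\begin{itemize}
\item A stochastic differential equation in $G$ with deterministic initial value and Lipschitz coefficients $G\to G$ and $G\to\ell^2(G)$ has a unique continuous adapted solution $X$, and $\E\sup_t\norm{X(t)}^r<\infty$ for all $r<\infty$ \cite[Chapter 7]{DZ}. It\^o's formula holds for every $C^2$-function on $G$ \cite[Theorem 2.4]{BNVW}.
\item Kolmogorov's criterion \cite[Theorem I.2.1]{RY}: if a continuous $G$-valued process satisfies $\E\norm{X(t)-X(s)}^8\le C|t-s|^2$, then its H\"older seminorm of order $1/10$ has expectation bounded in terms of $C$ and $T$.
\item The Prokhorov and portmanteau theorems \cite[Sections 2 and 5]{Bill}: a tight sequence of laws on a Polish space has a weakly convergent subsequence. If $\Prob_n\to\Prob'$ weakly, then $\Prob'(\Gamma)\ge\limsup\Prob_n(\Gamma)$ for closed $\Gamma$, and $\int\Psi\,\df\Prob'\le\liminf\int\Psi\,\df\Prob_n$ for lower semicontinuous $\Psi\ge0$.
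\end{itemize}

\section{The setting}\label{setting}

Let $M$ be a $\sigma$-finite measure space and $A\ge0$ a selfadjoint operator in $H=L^2(M)$. We write $X_\sigma$ for the scale of spaces with norms $\norm{(I+A)^\sigma x}_H$, so that $\EA=X_{1/2}$ and $\EAd=X_{-1/2}$. Fix $\alpha>1$ and put $p=\alpha+1$ and $p'=p/\alpha$.

\begin{Assumption}\label{assSpace}
\begin{enumerate}[(i)]
\item There is $\theta\in[0,1)$ with
\begin{equation}\label{GN}
\norm x_{L^p}\lesssim\norm x_H^{1-\theta}\norm x_\EA^\theta,\qquad x\in\EA.
\end{equation}
\item There are measurable sets $M_1\subset M_2\subset\cdots$ with union $M$ such that each restriction map $\EA\to L^p(M_k)$ is compact.
\end{enumerate}
\end{Assumption}

The maps in (ii) are jointly injective, so the separable ranges of their adjoints span a dense subspace of $\EAd$. Hence $\EA$ and $H$ are separable.

\begin{Assumption}\label{assF}
The map $F\colon L^p\to L^{p'}$ is the derivative of a real $C^2$-function $\hat F$ on $L^p$, and
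\begin{equation}\label{Fbounds}
\norm{F(x)}_{L^{p'}}\lesssim\norm x_{L^p}^{p-1},\qquad
\norm{F'[x]}_{\mathcal L(L^p,L^{p'})}\lesssim\norm x_{L^p}^{p-2},\qquad
\dual{F(x)}{\im\mathbf 1_{M_k}x}=0
\end{equation}
for all $x\in L^p$ and $k\in\N$. Moreover, either $\norm x_{L^p}^p\lesssim\hat F(x)$ for all $x\in L^p$, or $\theta p<2$.
\end{Assumption}

\begin{Assumption}\label{assB}
The operators $B_m$, $m\in\N$, are bounded and selfadjoint on the complex space $H$ and leave $\EA$ invariant. There is $(\lambda_m)\in\ell^2$ with $\norm{B_mx}_Z\le\lambda_m\norm x_Z$ for all $x\in\EA$ and $Z\in\{H,\EA,L^p\}$.
\end{Assumption}

These conditions follow from Assumptions 2.1, 2.2, 2.4 and 2.5 of \cite{Hornung}. Indeed, the embedding $X_\gamma\hookrightarrow L^p$ with $\gamma<1/2$ assumed there gives \eqref{GN} with $\theta=2\gamma$. In the focusing case, the embedding $(H,\EA)_{\theta,1}\hookrightarrow L^p$ assumed there gives \eqref{GN} with $\theta p<2$. The other conditions are among those of \cite{Hornung}, whose Assumption 2.1(i) on Gaussian bounds and whose doubling condition we omit.

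We abbreviate the Hamiltonian vector field, the Stratonovich correction and the energy by
\[
b(x)=-\im\big(Ax+F(x)\big),\qquad \mu x=-\frac12\sum_mB_m^2x,\qquad \energy(x)=\frac12\norm{A^{1/2}x}_H^2+\hat F(x).
\]
Then $\energy\in C^2(\EA)$ with $\energy'(x)=Ax+F(x)$, and $b\colon\EA\to\EAd$ is Lipschitz on balls. Equation \eqref{NLS} corresponds to $B_mx=e_mx$ in the next definition.

\begin{Definition}\label{solution}
A \emph{martingale solution} consists of a filtered probability space $(\Omega',\mathcal F',\mathbb F',\Prob')$ with the usual conditions, independent $\mathbb F'$-Brownian motions $\beta'_m$ (that is, a cylindrical Wiener process), and an adapted $\EA$-valued process $u$ with the following properties. Almost surely, $u$ is bounded in $\EA$, continuous in $X_\sigma$ for all $\sigma<1/2$, and satisfies in $\EAd$
\begin{equation}\label{Ito}
u(t)=u_0+\int_0^t\big(b(u)+\mu u\big)\,\df s-\im\sum_m\int_0^tB_mu\,\df\beta_m',\qquad t\in[0,T].
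\end{equation}
\end{Definition}

\section{Uniform estimates for an equation with truncated drift}\label{estimates}

Let $P_n=\mathbf 1_{[0,n]}(I+A)$. By the spectral theorem, $P_n$ is a symmetric projection which commutes with $A$, is contractive on each $X_\sigma$, and maps $\EAd$ boundedly into $\EA$. For $x\in\EA$ we have $P_nx\to x$ in $\EA$ and $\norm{x-P_nx}_H\le n^{-1/2}\norm x_\EA$. Define
\[
\chi_n(x)=\min\big\{1,(1+\log n-\norm x_\EA)_+\big\},\qquad b_n(x)=\chi_n(x)P_nb(x).
\]
As $\chi_n$ is Lipschitz with bounded support, $b_n\colon\EA\to\EA$ is globally Lipschitz. Moreover,
\begin{equation}\label{growth}
\norm{b_n(x)}_\EAd\le\norm{b(x)}_\EAd\lesssim1+\norm x_\EA^\alpha.
\end{equation}

\begin{Lemma}\label{drift}
\begin{enumerate}[a)]
\item $\dual{\energy'(x)}{b_n(x)}=0$ for all $x\in\EA$.
\item $\varepsilon_n:=\sup_{x\in\EA}|\dual{b_n(x)}x|$ is finite and tends to $0$.
\item If $x_n\rightharpoonup x$ in $\EA$ as $n\to\infty$ along a subsequence, then $\dual{b_n(x_n)}x\to0$ along this subsequence.
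\end{enumerate}
\end{Lemma}

\begin{proof}
a) With $y=P_n\energy'(x)$, the pairing equals $\chi_n(x)\dual y{-\im y}=0$.

b) We have $\dual{Ax}{\im P_nx}=0$, and $k\to\infty$ in \eqref{Fbounds} gives $\dual{F(x)}{\im x}=0$. Therefore
\[
|\dual{b_n(x)}x|=\chi_n(x)\,|\dual{F(x)}{\im(P_nx-x)}|\lesssim\chi_n(x)\,n^{-(1-\theta)/2}\norm x_\EA^p\le n^{-(1-\theta)/2}(1+\log n)^p,
\]
where we applied \eqref{GN} to $P_nx-x$.

c) We have $\dual{b_n(x_n)}x=\chi_n(x_n)\dual{b(x_n)}{P_nx}$, where $b(x_n)$ is bounded in $\EAd$ and $P_nx\to x$ in $\EA$. So it suffices to show that
\[
\dual{b(x_n)}x=\dual{Ax_n}{\im x}+\dual{F(x_n)}{\im x}\to0.
\]
The first term tends to $\dual{Ax}{\im x}=0$. By \eqref{Fbounds}, the second equals $\dual{F(x_n)}{\im(x-\mathbf 1_{M_k}x_n)}$ for every $k$. Since $x_n\to x$ in $L^p(M_k)$, we obtain
\[
\limsup_n|\dual{F(x_n)}{\im x}|\le\sup_n\norm{F(x_n)}_{L^{p'}}\,\norm{\mathbf 1_{M\setminus M_k}x}_{L^p},
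\]
and the right-hand side vanishes as $k\to\infty$.
\end{proof}

Fix $u_0\in\EA$, and let $u_n$ be the continuous $\EA$-valued solution of the Lipschitz equation
\begin{equation}\label{scheme}
\df u_n=\big(b_n(u_n)+\mu u_n\big)\,\df t-\im\sum_mB_mu_n\,\df\beta_m,\qquad u_n(0)=u_0.
\end{equation}

\begin{Prop}\label{gram}
Almost surely, for all $n,k\in\N$ and $t\in[0,T]$,
\begin{equation}\label{Gram}
\dual{u_n(t)}{u_k(t)}=\norm{u_0}_H^2+\int_0^t\big(\dual{b_n(u_n)}{u_k}+\dual{b_k(u_k)}{u_n}\big)\,\df s.
\end{equation}
In particular,
\begin{equation}\label{mass}
\sup_{t\in[0,T]}\big|\norm{u_n(t)}_H^2-\norm{u_0}_H^2\big|\le2T\varepsilon_n.
\end{equation}
\end{Prop}

\begin{proof}
Apply It\^o's product rule in $H$. Since each $B_m$ is selfadjoint, we have
\[
\dual{\im B_mx}y+\dual x{\im B_my}=0,\qquad
\dual{\mu x}y+\dual x{\mu y}+\sum_m\dual{\im B_mx}{\im B_my}=0.
\]
So all terms coming from the noise cancel. For \eqref{mass}, take $k=n$ and use Lemma~\ref{drift} b).
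\end{proof}

\begin{Prop}\label{apriori}
For all $r<\infty$ and $s,t\in[0,T]$,
\begin{equation}\label{moments}
\sup_n\E\sup_{\tau\in[0,T]}\norm{u_n(\tau)}_\EA^r<\infty,\qquad
\sup_n\E\norm{u_n(t)-u_n(s)}_H^8\lesssim|t-s|^2.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1.} By \eqref{mass}, all $u_n$ stay in a fixed ball of $H$. There is a constant $\kappa$ such that every $x\in\EA$ in this ball satisfies
\begin{equation}\label{coercive}
1+\norm x_\EA^2+\norm x_{L^p}^p\lesssim\kappa+\energy(x).
\end{equation}
This is clear if $\norm x_{L^p}^p\lesssim\hat F(x)$. If $\theta p<2$, it follows from Young's inequality, because \eqref{GN} and \eqref{Fbounds} give $|\hat F(x)|+\norm x_{L^p}^p\lesssim1+\norm x_\EA^{\theta p}$ on the ball.

\emph{Step 2.} Put $Y=\kappa+\energy(u_n)$. It\^o's formula in $\EA$ and Lemma~\ref{drift} a) yield $\df Y=a\,\df t+\sum_mc_m\,\df\beta_m$ with
\begin{align*}
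a&=\dual{Au_n+F(u_n)}{\mu u_n}+\frac12\sum_m\Big(\norm{A^{1/2}B_mu_n}_H^2+\dual{F'[u_n]\,\im B_mu_n}{\im B_mu_n}\Big),\\
c_m&=-\dual{Au_n+F(u_n)}{\im B_mu_n}.
\end{align*}
We estimate the terms with $A$ in $\EA$ and those with $F$ in $L^p$. By \eqref{Fbounds}, Assumption~\ref{assB} and \eqref{coercive},
\begin{equation}\label{coefficients}
|a|+\Big(\sum_mc_m^2\Big)^{1/2}\lesssim\norm{u_n}_\EA^2+\norm{u_n}_{L^p}^p\lesssim Y.
\end{equation}
For $r\ge2$, the BDG and H\"older inequalities now give
\[
\E\sup_{\tau\le t}Y(\tau)^r\lesssim\big(\kappa+\energy(u_0)\big)^r+\int_0^t\E\sup_{\tau\le s}Y(\tau)^r\,\df s.
\]
Both sides are finite, since $u_n$ solves a Lipschitz equation. Gronwall's lemma and \eqref{coercive} prove the first bound.

\emph{Step 3.} The first bound, \eqref{growth} and the BDG inequality, applied to \eqref{scheme} in $\EAd$, show that $\E\norm{u_n(t)-u_n(s)}_\EAd^8\lesssim|t-s|^4$. The second bound follows from $\norm x_H^8\le\norm x_\EA^4\norm x_\EAd^4$ and the Cauchy--Schwarz inequality.
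\end{proof}

\section{Compactness in the space of continuous paths}\label{compactness}

Let $\paths=C([0,T],H)$ and
\[
K_n=\sup_t\norm{u_n(t)}_\EA+\sup_{s\ne t}\frac{\norm{u_n(t)-u_n(s)}_H}{|t-s|^{1/10}}.
\]
Proposition~\ref{apriori} and Kolmogorov's criterion give $\sup_n\E K_n<\infty$. Without a compact embedding $\EA\hookrightarrow H$, a bound on $K_n$ alone does not imply compactness in $\paths$. The identity \eqref{Gram} supplies what is missing.

\begin{Lemma}\label{pathwise}
For almost every $\omega$ and every $R>0$, the set $\{u_n(\omega):n\in\N,\ K_n(\omega)\le R\}$ is relatively compact in $\paths$.
\end{Lemma}

\begin{proof}
Fix $\omega$ such that the conclusions of Proposition~\ref{gram} hold. It suffices to find a convergent subsequence of $(u_n)_{n\in J}$, where $J\subset\N$ is infinite and $K_n\le R$ for $n\in J$. These paths are bounded in $\EA$ and equicontinuous in $H$. By a diagonal argument over rational times, we may shrink $J$ so that $u_n(t)\rightharpoonup z(t)$ in $\EA$ for every $t$. Then also $u_n\rightharpoonup z$ in $L^2(0,T;\EA)$. By \eqref{growth}, the functions $g_n=b_n(u_n)$ are uniformly bounded in $\EAd$, so we may further assume that $g_n\rightharpoonup g$ in $L^2(0,T;\EAd)$.

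In \eqref{Gram}, keep $k\in J$ fixed and let $n\to\infty$ in $J$. This gives
\[
\dual{z(t)}{u_k(t)}=\norm{u_0}_H^2+\int_0^t\big(\dual g{u_k}+\dual{g_k}z\big)\,\df s.
\]
Now let $k\to\infty$ in $J$. We find
\[
\norm{z(t)}_H^2-\norm{u_0}_H^2=2\int_0^t\dual gz\,\df s=2\lim_k\int_0^t\dual{b_k(u_k)}z\,\df s=0,
\]
where the last step uses Lemma~\ref{drift} c) and dominated convergence. Together with \eqref{mass}, this shows that $\norm{u_n(t)}_H\to\norm{z(t)}_H$. Hence $u_n(t)\to z(t)$ strongly in $H$ for every $t$, and by equicontinuity the convergence is uniform.
\end{proof}

The subsequence above depends on $\omega$. This does no harm, since we only use total boundedness.

\begin{Corollary}\label{tight}
The laws of the $u_n$ are tight in $\paths$.
\end{Corollary}

\begin{proof}
Let $(f_j)$ be dense in $\paths$ and put $d_N(f)=\min_{j\le N}\norm{f-f_j}_\paths$. By Lemma~\ref{pathwise}, for each $R$ the random variables
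\[
Z_{N,R}=\sup_n\mathbf 1_{\{K_n\le R\}}\,d_N(u_n)
\]
tend to $0$ almost surely as $N\to\infty$. For $\delta>0$ we have
\[
\sup_n\Prob\big(d_N(u_n)>\delta\big)\le R^{-1}\sup_n\E K_n+\Prob(Z_{N,R}>\delta).
\]
Choosing first $R$ and then $N$ large makes this arbitrarily small. Given $\varepsilon>0$, we can thus find $N_l$ with $\sup_n\Prob(d_{N_l}(u_n)>1/l)\le2^{-l}\varepsilon$ for all $l\in\N$. The set $\bigcap_l\{d_{N_l}\le1/l\}$ is closed and totally bounded, hence compact, and it contains each $u_n$ with probability at least $1-\varepsilon$.
\end{proof}

\section{Passing to the limit}\label{limit}

Let $\Prob_n$ be the law of $(u_n,\beta)$ on the Polish space $\Omega'=\paths\times C([0,T])^\N$. Both marginals are tight, so along a subsequence $\Prob_n$ converges weakly to some $\Prob'$. Let $(u,\beta')$ be the coordinate process on $\Omega'$, let $\mathcal F'$ be the completed Borel $\sigma$-algebra, and let $\mathbb F'$ be the usual augmentation of the filtration generated by $(u,\beta')$. The function
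\[
\Phi(f)=\sup_t\norm{f(t)}_\EA=\sup_l\sup_t\norm{P_lf(t)}_\EA\in[0,\infty]
\]
is lower semicontinuous on $\paths$.

\begin{Lemma}\label{limitProperties}
Under $\Prob'$, the $\beta'_m$ are independent $\mathbb F'$-Brownian motions, and $u$ satisfies the bounds \eqref{moments}. Almost surely, $\norm{u(t)}_H=\norm{u_0}_H$ for all $t$, and $u$ is weakly continuous in $\EA$ and continuous in $X_\sigma$ for $\sigma<1/2$.
\end{Lemma}

\begin{proof}
Let $s<t$. Under each $\Prob_n$, the increment $\beta'(t)-\beta'(s)$ has law $\mathcal N(0,t-s)^{\otimes\N}$ and is independent of $(u,\beta')|_{[0,s]}$. Both properties pass to weak limits. By continuity of $\beta'$, the independence persists for the augmented filtration. The portmanteau theorem transfers \eqref{moments} and \eqref{mass} to $u$, the latter with right-hand side $0$. Finally, a path which is bounded in $\EA$ and continuous in $H$ is weakly continuous in $\EA$ and, by interpolation, continuous in $X_\sigma$ for $\sigma<1/2$.
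\end{proof}

We set $u=0$ on the null set $\{\Phi(u)=\infty\}$. Then $u=\lim_lP_lu$ is progressively measurable in $\EA$.

\begin{Prop}\label{equation}
The pair $(u,\beta')$ satisfies \eqref{Ito} almost surely.
\end{Prop}

\begin{proof}
Fix $t\in[0,T]$, $l\in\N$ and $\varphi\in P_lH$. For $N\in\N$ let $t_j=jt/N$, and for $(f,w)\in\Omega'$ with $\Phi(f)<\infty$ define
\begin{align*}
D(f)&=\dual{f(t)-u_0}\varphi-\int_0^t\dual{b(f)+\mu f}\varphi\,\df s,\\
S_N(f,w)&=\sum_{m=1}^N\sum_{j=0}^{N-1}\dual{f(t_j)}{\im B_m\varphi}\big(w_m(t_{j+1})-w_m(t_j)\big).
\end{align*}
We write $I_n=\sum_m\int_0^t\dual{u_n}{\im B_m\varphi}\,\df\beta_m$ and $I'=\sum_m\int_0^t\dual u{\im B_m\varphi}\,\df\beta_m'$. Tested with $\varphi$, equation \eqref{Ito} reads $D(u)=I'$.

\emph{Step 1.} By \eqref{moments} we have $\E\norm{u_n(s)-u_n(t_j)}_H^2\lesssim N^{-1/2}$ for $s\in[t_j,t_{j+1}]$, and likewise for $u$. The It\^o isometry therefore gives
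\begin{equation}\label{Riemann}
\E|I_n-S_N(u_n,\beta)|^2+\E'|I'-S_N(u,\beta')|^2\lesssim\delta_N:=\sum_{m>N}\norm{B_m\varphi}_H^2+N^{-1/2}\sum_m\norm{B_m\varphi}_H^2,
\end{equation}
and $\delta_N\to0$.

\emph{Step 2.} On the closed set $\{\Phi\le R\}$, convergence in $\paths$ implies, at each time, weak convergence in $\EA$ and, by \eqref{GN}, strong convergence in $L^p$. By dominated convergence, $D$ is continuous on this set. So for $R,\eta>0$ the set
\[
\Gamma=\big\{(f,w):\Phi(f)\le R,\ |D(f)-S_N(f,w)|\le\eta\big\}
\]
is closed in $\Omega'$. Let $n\ge l$ and $\log n\ge R$. On the event $\{\Phi(u_n)\le R\}$ we have $\chi_n(u_n)=1$. Since also $P_n\varphi=\varphi$, equation \eqref{scheme} gives $D(u_n)=I_n$ on this event. Chebyshev's inequality, \eqref{moments} and \eqref{Riemann} yield
\begin{equation}\label{closedSet}
\Prob'(\Gamma)\ge\limsup_n\Prob_n(\Gamma)\ge1-CR^{-1}-C\eta^{-2}\delta_N
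\end{equation}
with $C$ independent of $R$, $\eta$ and $N$.

\emph{Step 3.} Letting $R\to\infty$ in \eqref{closedSet}, we see that $S_N(u,\beta')\to D(u)$ in probability as $N\to\infty$. By \eqref{Riemann}, $D(u)=I'$ almost surely. We apply this to all rational $t$ and to a countable subset of $\bigcup_lP_lH$ which is dense in $\EA$. As both sides of \eqref{Ito} are continuous in $\EAd$, the claim follows.
\end{proof}

Lemma~\ref{limitProperties} and Proposition~\ref{equation} together prove the abstract result.

\begin{Theorem}\label{mainAbstract}
Let Assumptions~\ref{assSpace}, \ref{assF} and \ref{assB} hold, and let $T>0$ and $u_0\in\EA$. Then \eqref{Ito} has a martingale solution $u$ with $u\in L^r(\Omega',L^\infty(0,T;\EA))$ for all $r<\infty$. Almost surely, $u\in C_w([0,T],\EA)$ and $\norm{u(t)}_H=\norm{u_0}_H$ for all $t\in[0,T]$.
\end{Theorem}

\section{Examples}\label{examples}

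We now prove Theorem~\ref{mainIntro}. Manifolds are connected, and $H^{1,q}(M)$ is the usual first order Sobolev space. A Lipschitz domain is one with the strong local Lipschitz condition of \cite{Adams}, which is the hypothesis of the extension theorem used in \cite{Hornung}. In all four cases $\norm{A^{1/2}x}_H=\norm{\nabla x}_H$.

\subsection{The stochastic NLS on domains, the full space and manifolds}
The only geometric input consists of the Sobolev embeddings
\begin{equation}\label{Sobolev}
\EA\hookrightarrow L^{p^*}(M),\qquad p^*=\tfrac{2d}{d-2}\ \text{ if }d\ge3,\qquad p^*\in[2,\infty)\ \text{ arbitrary if }d=2,
\end{equation}
together with $H^{1,q}(M)\hookrightarrow L^\infty(M)$ for $q>d=2$ in cases a), c) and d). See \cite[Theorem 4.12]{Adams} for a) and c), and \cite[Theorem 2.21]{Aubin} for d). In case b), \eqref{Sobolev} follows by extension by zero. If $d=1$, then $M$ is an interval or a circle, and the fundamental theorem of calculus applied to $|x|^2$ gives $\norm x_{L^\infty}^2\lesssim\norm x_H\norm x_{H^1}$.

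\emph{Assumption~\ref{assSpace}.} Let $\theta_0=d(\frac12-\frac1p)$. In both i) and ii) we have $\theta_0<1$. The inequalities above and H\"older's inequality give \eqref{GN} for every $\theta\in(\theta_0,1)$. Let $(M_k)$ exhaust $M$ by open sets with compact closure in $M$. The restriction $\EA\to L^2(M_k)$ is compact by Rellich's theorem. Since $\EA$ embeds in a Lebesgue space with exponent larger than $p$, H\"older's inequality shows that $\EA\to L^p(M_k)$ is compact too.

\emph{Assumption~\ref{assF}.} As $p>2$, the function $\hat F(x)=\pm\frac1p\norm x_{L^p}^p$ is $C^2$ on $L^p$ with derivative $F$. The bounds in \eqref{Fbounds} follow from H\"older's inequality, and the identity holds because $F(x)\bar x$ is real. In case i) we have $\norm x_{L^p}^p=p\hat F(x)$. In case ii) we have $\theta_0p=d(\alpha-1)/2<2$, so we can choose $\theta$ with $\theta p<2$.

\emph{Assumption~\ref{assB}.} H\"older's inequality and the embeddings above give
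\begin{equation}\label{gradient}
\norm{x\nabla e}_H\lesssim\norm e_E\norm x_\EA,\qquad e\in E,\ x\in\EA.
\end{equation}
By the product rule, multiplication by a real function $e\in E\cap L^\infty$ is therefore bounded on $H$, $L^p$ and $\EA$, with norm $\lesssim\norm e_E+\norm e_{L^\infty}$. In case b) it preserves $H^1_0(M)$, because $ex$ is a compactly supported $H^1$-function for $x\in C_c^\infty(M)$. Hence Assumption~\ref{assB} holds with $\lambda_m=C\norm{e_m}_E$ whenever $E\hookrightarrow L^\infty$.

Thus Theorem~\ref{mainAbstract} implies Theorem~\ref{mainIntro}, except possibly in case b) with $d=2$.

\subsection{Dirichlet boundary conditions on rough planar domains}
On a planar domain with cusps, functions in $H^{1,q}(M)$ may be unbounded. Then neither Theorem~\ref{mainAbstract} nor its counterpart in \cite{Hornung} applies. To cover this remaining case, we run the same proof with truncated coefficients. For $h\in L^q(M)$, \eqref{Sobolev} and duality give
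\begin{equation}\label{multiplier}
\norm{hx}_H\lesssim\norm h_{L^q}\norm x_\EA,\qquad\norm{hx}_\EAd\lesssim\norm h_{L^q}\norm x_H.
\end{equation}
So $\sum_m\norm{e_mx}_H^2\lesssim\norm x_\EA^2$ and $\mu\in\mathcal L(\EA,\EAd)$, and Definition~\ref{solution} is meaningful. Let $e_m^n=\max\{-L_n,\min\{e_m,L_n\}\}$ for $m\le L_n$ and $e_m^n=0$ for $m>L_n$, where $L_n$ is so large that
\begin{equation}\label{rate}
\sum_m\norm{e_m^n-e_m}_{L^q}^2\le16^{-n}.
\end{equation}
Note that $\norm{e_m^n}_E\le\norm{e_m}_E$. For each fixed $n$, the multipliers $e_m^n$ satisfy Assumption~\ref{assB}. We define $u_n$ by \eqref{scheme} with these multipliers, also in the correction term. Then \eqref{mass} holds as before. The noise enters the proof at three other places.

\emph{Step 1: Proposition~\ref{apriori}.} The quantity $\hat F(\exp(-\im\tau e_m^n)x)$ does not depend on $\tau\in\R$. Differentiating once and twice at $\tau=0$ shows that the terms with $F$ in $c_m$ and $a$ cancel. By the product rule, the other terms reduce to
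\[
a=\frac12\sum_m\norm{u_n\nabla e_m^n}_H^2,\qquad c_m=-\dual{\nabla u_n}{\im u_n\nabla e_m^n}.
\]
So \eqref{coefficients} holds uniformly in $n$ by \eqref{gradient}. The increment bound uses only the $\EAd$-norms of the coefficients of \eqref{scheme}, which are controlled by \eqref{growth} and \eqref{multiplier}. Hence \eqref{moments} holds.

\emph{Step 2: Lemma~\ref{pathwise}.} For $k<n$ and $h_m=e_m^n-e_m^k$, the right-hand side of \eqref{Gram} gains the term
\[
\rho_{n,k}(t)=-\frac12\sum_m\int_0^t\dual{h_mu_n}{h_mu_k}\,\df s-\sum_m\int_0^t\dual{\im h_mu_n}{u_k}\,\df\beta_m.
\]
The BDG inequality, \eqref{moments}, \eqref{multiplier} and \eqref{rate} give $\E\sup_t|\rho_{n,k}(t)|\lesssim4^{-k}$. We may therefore add $\sum_{k<n}2^k\sup_t|\rho_{n,k}(t)|$ to $K_n$ and still have $\sup_n\E K_n<\infty$. If $K_n\le R$, then $|\rho_{n,k}|\le R2^{-k}$ for all $k<n$, so the new term disappears when first $n\to\infty$ and then $k\to\infty$. Thus Lemma~\ref{pathwise} holds, and with it Corollary~\ref{tight} and Lemma~\ref{limitProperties}.

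\emph{Step 3: Proposition~\ref{equation}.} Define $D$, $S_N$, $I_n$ and $I'$ with the original $e_m$. The estimate \eqref{Riemann} and the closedness of $\Gamma$ use only $\sum_m\norm{e_m\varphi}_H^2<\infty$ and $\mu\in\mathcal L(\EA,\EAd)$. For large $n$, on the event $\{\Phi(u_n)\le R\}$, we now have
\[
D(u_n)-I_n=\sum_m\int_0^t\dual{u_n}{\im(e_m^n-e_m)\varphi}\,\df\beta_m+\frac12\sum_m\int_0^t\dual{(e_m-e_m^n)u_n}{(e_m+e_m^n)\varphi}\,\df s.
\]
By \eqref{moments}, \eqref{multiplier} and \eqref{rate}, the right-hand side is $O(4^{-n})$ in $L^2(\Omega)$. So \eqref{closedSet} remains true, and $u$ solves \eqref{Ito}. This completes the proof of Theorem~\ref{mainIntro}. \qed

\end{document}
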